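# Thermal rounding of the depinning transition of a domain wall with overhangs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature velocity near depinning of a field-driven domain wall in a two-dimensional film whose grains reverse by Arrhenius activation. The wall may form overhangs, and no scaling hypothesis is made. We prove that temperature translates the zero-temperature velocity-field curve rigidly by $\theta=[(\nu z/\alpha)\,T\ln(1/T)]^{1/\alpha}$. Here $\nu=4/3$, $z$ is the shortest-path exponent of percolation and $\alpha$ is the barrier exponent. It follows that $\beta=\nu(z-1)<4/9$, that $\psi=\beta/\alpha$, and that the standard thermal rounding scaling form fails. Below the translated threshold we obtain the Arrhenius law with the exact exponent of its prefactor. These results concern the percolative wall and are not proved for the quenched Edwards-Wilkinson equation.

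## I. INTRODUCTION

Domain walls in thin magnetic films are among the best controlled examples of interfaces pinned by disorder. They creep at small fields and flow at large ones [1,2]. In between lies the depinning field $H_c$, above which the zero-temperature velocity grows as $V_0\sim(H-H_c)^\beta$. Temperature smooths this singularity, and the analogy with critical phenomena [3,4] suggests

$$V(H,T)\simeq T^{\psi}\,G\!\left(\frac{H-H_c}{T^{\psi/\beta}}\right),\tag{1}$$

with $0<G(0)<\infty$ and $G(y)\sim y^\beta$ at large $y$.

Bustingorry, Kolton and Giamarchi [5] tested Eq. (1) on the Pt/Co/Pt data of Ref. [2]. They fixed $H_c$ by imposing $\beta=1/3$ and obtained $\psi=0.20(6)$, compatible with simulations of the quenched Edwards-Wilkinson line [6]. They neglected overhangs, and left open what replaces the elastic description at large scales.

Later experiments refined this analysis [7], and simulations of the line now give $\beta=0.245(6)$ [8]. On the theoretical side, Middleton's argument gives $\psi=\beta/\alpha$ if barriers vanish as $(H_c-H)^\alpha$ [4,9]. Purrello, Iguain, Kolton and Jagla [9] found numerically and by scaling arguments that Eq. (1) fails for an activated line, and proposed logarithmic corrections. Such corrections also arise in periodic potentials [10]. Scaling theories of the associated thermal avalanches are given in Ref. [11].

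Three questions motivate the present work. First, the arguments just cited do not establish the form of $G$, or the coefficient of the logarithm, in a disordered system of finite dimension. Second, they take the zero-temperature exponents as input. Finally, strongly pinned walls develop overhangs and become percolative [12], and this has been argued to be the large-scale fate of any wall in an isotropic two-dimensional medium [13].

We solve here the thermal rounding problem for such a percolative wall. The relation $\beta=\nu(z-1)$ was predicted by Ritzenberg and Cohen [14], and our Arrhenius prefactor is the counterpart of one predicted for hopping conduction [15]. We prove both. The main new result is the rigid translation of the whole curve, with its exact coefficient. An essential input is the recent proof that the exponent $z$ exists [16].

Section II defines the model, states the results and lists the known facts we use. Section III estimates the velocity in an auxiliary medium with three waiting times. Section IV deduces the scaling function, and Sec. V contains conclusions and comments.

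## II. MODEL AND KEY QUANTITIES

The film consists of hexagonal grains centered on the sites $v$ of the triangular lattice. Their switching fields $H_v$ are independent and uniform in $[0,1]$. At each time step, every unreversed grain touching the reversed domain flips with probability

$$\exp\left[-(H_v-H)_+^{\alpha}/T\right],\qquad \alpha\ge1 .\tag{2}$$

This is the activation rule of Ref. [9]. Temperature is measured in units of the barrier scale, so it plays the role of $T/T_c$ in Ref. [5].

The waiting times $t_v\ge1$ of the grains are independent and identically distributed. The wall reaches a site at the minimum of $t(\gamma)=\sum_{v\in\gamma}t_v$ over paths $\gamma$ from the nucleus, up to the contribution of the nucleus itself. The time per unit length along a lattice axis converges by subadditivity, and $V(H,T)$ is its inverse.

At $T=0$, grains with $H_v>H$ never flip. As usual [17], we define $V_0(H)$ by giving them a waiting time $M$ and letting $M\to\infty$. The depinning field is the percolation threshold $H_c=1/2$.

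Let $\nu=4/3$, and let $z$ be the exponent defined in (P4) below. It satisfies $1<z<4/3$ [16,18], and numerically $z\approx1.131$ [19]. Set

$$\beta=\nu(z-1),\qquad \theta=\left[\frac{\nu z}{\alpha}\,T\ln\frac1T\right]^{1/\alpha}.\tag{3}$$

**Theorem.**

(a) As $\delta\downarrow0$, $V_0(H_c+\delta)=\delta^{\beta+o(1)}$.

(b) Fix $x>-1$ and $0<\eta<\min(1,1+x)$. At $H=H_c+x\theta$, as $T\to0$,

$$[1-o(1)]\,V_0\big(H+(1-\eta)\theta\big)\le V(H,T)\le[1+o(1)]\,V_0\big(H+(1+\eta)\theta\big).\tag{4}$$

(c) Fix $\eta>0$. As $T\to0$, uniformly in $h=H_c-H\in[(1+\eta)\theta,\,1/2]$,

$$V(H,T)=w^{-\nu+o(1)}\,e^{-h^\alpha/T},\qquad w=T/h^{\alpha-1}.\tag{5}$$

We measure distances with the maximum norm in the lattice coordinates $e_1,e_2$. We write $B(v,n)$ for the ball of radius $n$, and $B(n)=B(0,n)$. Sites carry independent uniform labels $U_v$, and are open at level $p$ if $U_v\le p$. Besides the Russo-Seymour-Welsh (RSW), Harris and van den Berg-Kesten (BK) inequalities, we use five known facts.

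**(P1)** At level $1/2+\delta$, the annulus $B(2n)\setminus B(n)$ lacks an open circuit with probability at most $Ce^{-n/\xi}$, where $\xi=\delta^{-\nu+o(1)}$ [20].

**(P2)** If the waiting time is $0$ with probability $1/2-\delta$ and $1$ otherwise, the time per unit length is $\delta^{\nu+o(1)}$ [21].

**(P3)** Fix $\varepsilon>0$, and let $q\le1/2\le p$ lie within $R^{-3/4-\varepsilon}$ of $1/2$. For $1\le s<s'\le R$, consider the event that four disjoint paths cross $B(s')\setminus B(s)$, two with labels $\le p$ and two with labels $>q$. Its probability is at most $C(s/s')^{5/4-\varepsilon}$. This is near-critical stability (Proposition 1.3 of Ref. [22]) combined with the four-arm exponent [20].

**(P4)** At level $1/2$, let $S_n$ be the length of the shortest open path from $0$ to $\partial B(n)$. The incipient infinite cluster measure is the limit of the law conditioned on $S_N<\infty$ as $N\to\infty$. Under it, for every $\varepsilon>0$, the probability that $S_n\notin[n^{z-\varepsilon},n^{z+\varepsilon}]$ decays faster than any power of $n$ (Corollary 1.3 of Ref. [16]).

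**(P5)** Suppose blocks of the plane are bad with probability at most $\pi$, with a bounded range of dependence. Then almost surely, for large $m$, every connected set of at most $m$ blocks containing the origin has at most $C\pi^{1/2}m$ bad ones [23]. (The dependent case follows by splitting into sublattices.)

We also use the fact that truncating the waiting times at $M$ does not change the time per unit length in the limit $M\to\infty$ [24].

## III. ESTIMATES FOR THE VELOCITY IN A THREE-LEVEL MEDIUM

Let $q\le1/2<p=1/2+\delta$. Call a site *fast* if $U_v\le q$, *slow* if $q<U_v\le p$, and *blocked* otherwise. Give these sites waiting times $1$, $\tau$ and $M$ respectively, and let $g(\tau,M)$ be the time per unit length. Note that $g(1,M)$ increases to $1/V_0(p)$ as $M\to\infty$. A path is *passable* if its labels are $\le p$, and *critical* if they are $\le1/2$.

Fix $0<\varepsilon<10^{-3}$. Throughout, $\delta$ is small enough in terms of $\varepsilon$, and radii are rounded to integers. Set

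$$\Lambda=\delta^{-\varepsilon},\quad K=\Lambda^8,\quad L=\delta^{-\nu},\quad R=L/K^6,\quad \tau_0=R^z,\quad M_0=K^{14}L^z .$$

Both $\tau_0$ and $M_0$ equal the correlation time $\delta^{-\nu z}$ up to factors $\delta^{O(\varepsilon)}$.

**Proposition.** If $1/2-\delta\Lambda\le q\le1/2$, $1\le\tau\le\tau_0$ and $M\ge M_0$, then

$$|g(\tau,M)\,V_0(p)-1|\le\Lambda^{-1},\qquad K^{-7}L^{z-1}\le 1/V_0(p)\le K^{14}L^{z-1}.\tag{6}$$

Thus the slow sites are effectively free if their delay is below the correlation time. Sites with a delay above it are effectively impassable.

The first statement is the delicate one, because a path of length $L^z$ typically meets very many slow sites. We show that an optimal path bypasses nearly all of them, by counting pivotal sites in the spirit of Refs. [20,22].

### A. Distances at criticality

**Lemma 1.** For every $\varepsilon'>0$, the following events have probability decaying faster than any power of $n$:

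1. A critical path from $0$ to $\partial B(n)$ has fewer than $n^{z-\varepsilon'}$ sites.
2. Two sites are joined by a critical path in $B(n)$, but by no critical path in the plane with at most $n^{z+\varepsilon'}$ sites.

*Proof.* Let $E$ be an event that depends on $B(n)$ and implies $S_n<\infty$. By RSW and Harris, a given site of $\partial B(n)$ is connected to $\partial B(N)$ outside $B(n)$ with probability at least $n^{-C}P(S_N<\infty)$. Hence $P(E)$ is at most $n^C$ times its probability in (P4). So

$$P\big(S_n<\infty,\ S_n\notin[n^{z-\varepsilon'},n^{z+\varepsilon'}]\big)\tag{7}$$

decays faster than any power. This proves the first claim.

For the second, fix the two sites $a,b$ and condition on the configuration in $B(n)$. The absence of a short path is then a decreasing event. By Harris and RSW, we may also require a closed circuit in $B(2n)\setminus B(n)$, at the cost of a constant factor. The cluster $\mathcal C$ of $a$ and $b$ then lies in $B(2n)$.

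Let $u$ be the rightmost site in the top row of $\mathcal C$. One of the two sites, say $a$, is at distance more than $n^{z+\varepsilon'}/3$ from $u$ within $\mathcal C$. Given $\mathcal C$, the sites two or more rows above $u$ are unexplored. With probability at least $n^{-C}$ they contain an open path from $u+2e_2$ to $\partial B(a,8n)$.

Now open the site $u+e_2$, whose only neighbor in $\mathcal C$ is $u$. Then $a$ is connected to $\partial B(a,8n)$, and only through $u$. This modification preserves probabilities and is at most $Cn^2$-to-one. The event therefore has probability at most $n^CP(n^{z+\varepsilon'}/3<S_{8n}<\infty)$. Equation (7) and a sum over $a,b$ finish the proof. ∎

### B. Bottlenecks and good blocks

For $r\ge2$, call $v$ an *$r$-bottleneck* if four disjoint paths join its neighbors to $\partial B(v,r)$, two passable and two without fast sites. By convention, every site is a $1$-bottleneck.

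Suppose a self-avoiding passable path goes through a slow site $v$ and reaches $\partial B(v,r)$ on both sides. Its two sides, stopped at that boundary, cut the ball into two sectors. By planar duality, in each sector either the two sides are linked through fast sites, or a path without fast sites joins a neighbor of $v$ to the boundary. This gives the following dichotomy.

**(D)** Either $v$ is an $r$-bottleneck, or the two sides are linked by a fast path in $B(v,r)$. The link is empty if the two sides are adjacent.

Tile the plane with blocks of side $D=\delta^{-4}$, and put $N=\Lambda L$. Given an integer $k$, call a block *good* if the following hold for all $v$ within $3D$ of its center and all $n\le\delta^{-3/2}$.

- **(i)** Every critical path from $v$ to $\partial B(v,n)$ has at least $n^z/\Lambda$ sites.
- **(ii)** After any $k$ or fewer sites are closed, two sites joined by a critical path in $B(v,n)$ are joined by a critical path with at most $\Lambda n^z$ sites.
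- **(iii)** For each $r\le R$, the ball $B(v,K^2r)$ contains at most $k$ slow $r$-bottlenecks.
- **(iv)** At most $\Lambda$ disjoint fast paths cross $B(v,2n)\setminus B(v,n)$.
- **(v)** There is a passable circuit in $B(v,2N)\setminus B(v,N)$.

Goodness depends only on the labels within $4D$ of the center.

**Lemma 2.** For $k$ large enough in terms of $\varepsilon$, a block is good with probability at least $1-\delta^{100}$.

*Proof.* There are only polynomially many choices of $v$, $n$ and $r$.

Properties (i) and (ii) are trivial for $n\le\Lambda^{1/4}$, and follow from Lemma 1 for larger $n$. For (ii), closing a given set of $k$ sites multiplies the failure probability by at most $2^k$, and there are polynomially many relevant sets. Property (iv) follows from RSW and BK, since $q\le1/2$. Property (v) follows from (P1). All these failure probabilities decay faster than any power of $\delta$.

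For (iii) we use the standard tree argument for moments [25]. Put $a=5/4-\varepsilon$, and take $k$ distinct sites of the ball. Merge them into groups by adding the edges of their minimal spanning tree in order of length, stopping at length $r$.

Say a group is born at length $s$ (with $s=1$ for a single site) and is merged or stopped at length $s'$. If all $k$ sites are $r$-bottlenecks, four arms cross the annulus of radii $2ks$ and $s'/3$ around one site of the group. These annuli are disjoint and avoid the $k$ sites. By (P3), which applies because $p-q\le2\delta\Lambda\le R^{-3/4-\varepsilon}$, each group contributes a factor at most $C_k(s/s')^a$.

The product telescopes. The probability that all $k$ sites are slow $r$-bottlenecks is therefore at most

$$C_k\,(p-q)^k\,r^{-a}\prod_{e}\min(r,|e|)^{-a},$$

where $e$ runs over the edges of the tree. Summing over trees and positions bounds the expected number of such $k$-tuples by

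$$C_k\left[(p-q)K^4r^{3/4+\varepsilon}\right]^k\le C_k\left[2\Lambda^3K^{-1/2}\right]^k=C_k(2/\Lambda)^k .$$

It suffices to take $k\ge200/\varepsilon$. ∎

### C. Bypassing the slow sites

In this subsection and the next we work within $2D$ of the center of a good block.

Let $r(\tau)$ be the largest integer $r$ with $10\Lambda r^z<\tau$, and set $r(\tau)=1$ if there is none. Write $r=r(\tau)$ and suppose $r\le R$. Since $z\le2$, we have $\tau\le40\Lambda r^z$.

A path that reaches distance $r$ from its start is either critical or contains a site that is not fast. By (i), it takes time at least $\min(\tau,r^z/\Lambda)\ge\tau/(40\Lambda^2)$.

Cut a self-avoiding path $\gamma$ into consecutive *pieces*, ending each when it first reaches distance $Kr$ from its first site. A complete piece contains at least $K/3$ disjoint subpaths of the kind just considered, so

$$t(\text{piece})\ge\frac{K\tau}{120\Lambda^2}.\tag{8}$$

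If every slow site of $\gamma$ is an $r$-bottleneck, (iii) allows at most $k$ of them per piece. Their total number $n_s$ then satisfies

$$\tau n_s\le k\tau+\Lambda^{-5}\,t(\gamma).\tag{9}$$

Doubling $\tau$ adds exactly $\tau n_s$ to the time of $\gamma$, so Eq. (9) says that doubling is almost free. We first use this to extend (ii) to the fast sites, whose density may be subcritical.

**Lemma 3.** For $n\le R$, two sites joined by a fast path in $B(v,n)$ are joined by a fast path with at most $10\Lambda n^z$ sites.

*Proof.* We argue by induction on $n$. Each step uses only radii at most $n/10$ and centers within $Kn$ of $v$, so we never leave the region where (i)–(v) hold. The claim is trivial if the ball has at most $\Lambda$ sites.

Let $\sigma$ be a self-avoiding fast path from $a$ to $b$ in $B(v,n)$. Let $\sigma_a$ and $\sigma_b$ be its portions starting from $a$ and from $b$, each stopped at distance $n/10$ from its starting point. By induction, two sites of one portion are joined by a fast path with at most $\Lambda n^z$ sites. If the portions meet, we are done. Otherwise it suffices to join them by a fast path with at most $2\Lambda n^z$ sites.

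Put $r_*=\max(1,\lfloor n/K\rfloor)$, and let $\tau_*$ be the smallest power of $2$ exceeding $10\Lambda r_*^z$. Then $k\tau_*=o(\Lambda n^z)$. Close the slow $r_*$-bottlenecks in $B(v,K^2r_*)$. By (iii) there are at most $k$ of them.

Let $E(\tau)$ be the least time of a critical path from $\sigma_a$ to $\sigma_b$ that avoids the sites just closed. By (ii), $E(1)\le\Lambda n^z$. As long as $E(\tau)\le2\Lambda n^z$, property (i) confines an optimal path $\gamma$ to distance $3\Lambda^2n$ from its start. Hence it stays in $B(v,K^2r_*)$.

Take $\tau\in\{1,2,4,\dots,\tau_*/2\}$, so that $r=r(\tau)\le r_*$. Every slow site $u$ of $\gamma$ is an $r$-bottleneck. Indeed, for $r\ge2$, prolong $\gamma$ along $\sigma_a$ and $\sigma_b$ until it reaches $\partial B(u,r)$ on both sides. If (D) gave a fast link, induction would provide one with at most $10\Lambda r^z<\tau$ sites. This would be a quicker route from $\sigma_a$ to $\sigma_b$.

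Equation (9) therefore gives

$$E(2\tau)\le(1+\Lambda^{-5})E(\tau)+k\tau .$$

There are $O(\ln\delta^{-1})$ doublings, so the bound $E(\tau)\le2\Lambda n^z$ holds throughout, up to $\tau=\tau_*$.

At $\tau=\tau_*$, the same argument shows that any slow site on an optimal path is an $r_*$-bottleneck. All of these have been closed, so the optimal path is fast. ∎

### D. Bypassing the blocked sites

**Lemma 4.** Each site $v$ is surrounded by a passable circuit in $B(v,2N+R)\setminus B(v,N-R)$ with the following property. For $\tau\le L^z$, any two sites of the circuit are joined by a passable path of time less than $M_0$.

*Proof.* Let $A$ be the annulus in (v). Consider the passable closed walks that wind an odd number of times around $v$, stay within distance $R$ of $A$, and have all their slow sites in $A$. One exists by (v). Choose one with the fewest visits to slow sites and, among those, the shortest.

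This walk is self-avoiding, since otherwise one of its two subloops would be a better choice. Each of its slow sites is an $R$-bottleneck, since a link from (D) would remove that site without changing the winding. By (iii), it has at most $Ck(N/R)^2$ slow sites.

Remove the slow sites, and cut each remaining arc whenever it reaches distance $R$ from the previous cut. Every complete part crosses an annulus of radii $R/8$ and $R/4$ centered on a grid of mesh $R/8$. By (iv), there are at most $C\Lambda(N/R)^2$ complete parts.

Since $N/R=\Lambda K^6$, there are at most $K^{13}$ parts and slow sites in total. By Lemma 3, each part can be traversed in time $10\Lambda R^z\le L^z$. Each slow site also costs at most $L^z$. The total is less than $M_0$. ∎

### E. Proof of the Proposition

Let $\gamma$ be an optimal path from $0$ to $ne_1$ for the waiting times $(1,\tau,M_0)$, with $\tau\le\tau_0$. We let $n\to\infty$ and discard the bounded contributions from near the endpoints.

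The path meets at most $C[1+t(\gamma)/D]$ blocks. By Lemma 2 and (P5), at most $\delta^{40}t(\gamma)$ of its sites belong to pieces that start in bad blocks.

Near every other piece, $\gamma$ has no blocked site. Otherwise it would meet the circuit of Lemma 4 before and after that site, and could be made quicker. By (D) and Lemma 3, the slow sites of these pieces are $r(\tau)$-bottlenecks.

Equation (8) and property (iii) thus give $\tau n_s\le2\Lambda^{-5}t(\gamma)$, so that

$$g(2\tau,M_0)\le(1+2\Lambda^{-5})\,g(\tau,M_0).$$

After $O(\ln\delta^{-1})$ doublings, monotonicity gives

$$g(\tau,M_0)\le(1+\Lambda^{-4})\,g(1,M_0)\qquad(\tau\le\tau_0).\tag{10}$$

The same path has at most $\delta^{40}t(\gamma)$ blocked sites. Hence

$$g(\tau,\delta^{-20})\le(1+\delta^{20})\,g(\tau,M_0).\tag{11}$$

For $M\ge\delta^{-20}$, use blocks of side $M^{1/3}$ instead. Call one bad if the annulus of radii $M^{1/3}$ and $2M^{1/3}$ around its center has no passable circuit. By (P1), this has probability at most $\exp(-M^{1/5})$.

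Such a circuit takes time at most $C\tau M^{2/3}<M$. An optimal path therefore has blocked sites only in bad blocks, and (P5) gives

$$g(\tau,2M)\le(1+M^{-1})\,g(\tau,M).\tag{12}$$

Equations (10)–(12) place $g(\tau,M)$ between $g(1,M_0)$ and $(1+\Lambda^{-3})g(1,M_0)$, for all $\tau\le\tau_0$ and $M\ge M_0$. The limit $1/V_0(p)$ lies in the same interval. This proves the first part of Eq. (6).

For the lower bound in Eq. (6), take $\tau=\tau_0$. A piece advances by at most $KR+1$, and a complete piece starting in a good block obeys Eq. (8). The other pieces advance by at most $\delta^{40}t(\gamma)$ in total. Hence $g(\tau_0,M_0)\ge cR^{z-1}/\Lambda^2$, which exceeds $2K^{-7}L^{z-1}$.

For the upper bound, apply Lemma 4 at points of the axis spaced by $3N/2$. Consecutive circuits intersect, because their interiors overlap and neither contains the other. If the block centered at $0$ is good, the time from $0$ to $De_1$ is thus at most $C(N+D/N)M_0$. In any case it is at most $(D+1)M_0$.

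By subadditivity, $g(1,M_0)$ is at most the mean of this time divided by $D$. Since $N^2\le D$, we obtain $g(1,M_0)\le CM_0/N$, which is less than $K^{14}L^{z-1}/2$. ∎

Letting $\varepsilon\to0$ in Eq. (6) proves part (a) of the Theorem.

## IV. SCALING FUNCTION AROUND DEPINNING

We now return to the thermal dynamics. For an integer $s\ge2$, Eq. (2) gives

$$\Phi(s)\equiv P(t_v\le s)=H+\int_0^{1-H}\left[1-(1-b)^s\right]dy,\qquad b=e^{-y^\alpha/T}.$$

Put $y_s=(T\ln s)^{1/\alpha}$ and suppose $y_s\le1-H$. For $y>y_s$ the integrand is at most $sb$. For $y<y_s$ it differs from $1$ by at most $e^{-sb}\le1/(sb)$. Since $|y^\alpha-y_s^\alpha|\ge y_s^{\alpha-1}|y-y_s|$, each error integrates to at most $T/y_s^{\alpha-1}$. Therefore

$$|\Phi(s)-H-y_s|\le y_s/\ln s .\tag{13}$$

Also $\Phi(1)\ge H$. We generate the waiting times from the labels, so that $t_v\le s$ exactly when $U_v\le\Phi(s)$.

*Proof of part (b).* Put $p_\pm=H+(1\pm\eta)\theta$. Then $\delta_\pm=p_\pm-1/2=T^{1/\alpha+o(1)}$. For either value of $\delta$, both $\ln\tau_0$ and $\ln M_0$ equal

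$$\left[\nu z/\alpha+O(\varepsilon)+o(1)\right]\ln(1/T).$$

The corresponding values of $y_s$ are $[1+O(\varepsilon)+o(1)]\theta$. If $\varepsilon$ is small in terms of $\eta$, Eq. (13) gives

$$\Phi(\lfloor\tau_0\rfloor)\ge p_-\quad\text{for }\delta=\delta_-,\qquad\quad \Phi(\lceil M_0\rceil)\le p_+\quad\text{for }\delta=\delta_+ .$$

Take $q=\min(H,1/2)$, which satisfies $q\ge1/2-\delta_-\Lambda$. The truncated times $\min(t_v,M)$ are at most those of the three-level medium with $p=p_-$ and $\tau=\tau_0$. The times $t_v$ are at least those of the medium with $p=p_+$, $\tau=1$ and $M=M_0$. Applying the Proposition to both media, and letting $M\to\infty$ in the first, gives Eq. (4). ∎

*Proof of part (c).* Put $\lambda=h^\alpha/T$, so that $w=h/\lambda$. Let $s_\pm=\lceil e^{\lambda\pm3\alpha}\rceil$. Then $y_{s_\pm}=h\pm[3+o(1)]w$, and Eq. (13) gives

$$\Phi(s_-)\le\tfrac12-w,\qquad \Phi(s_+)\ge\tfrac12+w .$$

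Every site with label above $1/2-w$ waits longer than $s_-$. By (P2), $1/V\ge s_-w^{\nu+o(1)}$.

For the opposite bound, take $\delta=w$ and measure time in units of $u=s_+/\tau_0$. Since $w=T^{1/\alpha}\lambda^{1/\alpha-1}$ and $h\ge(1+\eta)\theta$,

$$\ln\tau_0\le\nu z\ln(1/w)\le\frac{\lambda}{(1+\eta)^\alpha}+C\ln\lambda .$$

Hence $c\lambda\le\ln u\le\lambda$ for some $c>0$. Because $\alpha\ge1$, we have $h-y_u\le w(\lambda-\ln u)\le w\ln\tau_0$. Equation (13) then shows that

$$q\equiv\min\{\Phi(\lfloor u\rfloor),1/2\}\ge\tfrac12-Cw\ln(1/w)\ge\tfrac12-\delta\Lambda .$$

In the new units, sites with label at most $q$ wait at most $1$. Sites with label at most $1/2+w$ wait at most $\tau_0$. The Proposition gives

$$1/V\le2uK^{14}L^{z-1}\le s_+K^{27}/L=s_+w^{\nu-O(\varepsilon)} .$$

Since $\varepsilon$ is arbitrary and $s_\pm$ are constant multiples of $e^\lambda$ to leading order, Eq. (5) follows. ∎

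Three consequences bear directly on Eq. (1).

*The exponent.* For every real $x$,

$$\lim_{T\to0}\frac{\ln V(H_c+x\theta,T)}{\ln T}=\frac{\nu}{\alpha}\Big[z\max\{1,(-x)_+^{\alpha}\}-1\Big].\tag{14}$$

This follows from parts (a) and (b) for $x>-1$, from part (c) for $x<-1$, and from monotonicity in $H$ at $x=-1$. In particular, the thermal rounding exponent exists and equals

$$\psi=\frac{\beta}{\alpha}=\frac{4(z-1)}{3\alpha}.\tag{15}$$

*The scaling function.* Suppose that $V_0(H_c+\delta)$ is regularly varying in $\delta$, that is, a power law up to a slowly varying factor. Letting $\eta\to0$ in Eq. (4), and using Eq. (14) and monotonicity for $x\le-1$, gives

$$\frac{V(H_c+x\theta,T)}{V_0(H_c+\theta)}\longrightarrow(1+x)_+^{\beta}.\tag{16}$$

The limit has no free parameter and does not depend on $\alpha$. If $V_0\simeq A\delta^\beta$, then $V(H_c,T)\simeq A\,[(\nu z/\alpha)T\ln(1/T)]^{\beta/\alpha}$, with the same amplitude $A$.

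*Failure of the standard form.* Equation (1) cannot hold as a limit $T\to0$ at fixed argument of $G$. This conclusion needs no assumption on $V_0$.

Indeed, Eq. (1) would give $V(H_c,T)\simeq G(0)T^\psi$. Equation (4) at $x=0$, with $\eta\to0$, would then give $V_0(H_c+\theta(T))\simeq G(0)T^\psi$. So $V_0$ would be regularly varying, and Eq. (16) would apply. But $T^{\psi/\beta}=T^{1/\alpha}=o(\theta)$, so Eq. (16) forces $G(y)=G(0)$ for every $y$. This contradicts $G(y)\sim y^\beta$.

## V. CONCLUSIONS AND COMMENTS

For a wall with overhangs, the thermal rounding of depinning is, to leading order, a translation of the zero-temperature curve. The wall crosses at negligible cost every barrier whose activation time is shorter than the correlation time, and gains almost nothing from the others. Equating the two times gives $\theta$. The translated threshold $H_c-\theta$ is also where the Arrhenius law of Eq. (5) takes over.

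The inequality $\beta<1$, inferred from the data in Ref. [5], holds here in the stronger form $0<\beta<4/9$. With $z\approx1.131$ we obtain $\beta\approx0.174$, and $\psi\approx0.174$, $0.116$ and $0.087$ for $\alpha=1$, $3/2$ and $2$.

Equation (16) also affects how $H_c$ is measured. Reference [5] located it both by a power-law fit and as the point of steepest rise, and found that the two values agree. On the limiting curve both criteria select $x=-1$, that is, the field $H_c-\theta$. Their agreement therefore does not show that they locate the zero-temperature threshold.

The results have the following limits.

- The switching field of a grain does not depend on how many of its neighbors are reversed. The model thus represents the percolative regime, and we have not proved a crossover to it from the elastic regime.
- We have proved the exponent of $V_0$, but not its regular variation. That property is assumed in Eq. (16), although not in the Theorem, in Eqs. (14) and (15), or in the failure of Eq. (1).
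- All statements are asymptotic as $T\to0$. We have not fitted them to the films of Ref. [5], where $T/T_c$ lies between $0.03$ and $0.12$.

We conjecture that Eq. (4) also holds for an activated elastic line, with $\theta$ computed from its own exponents $\nu$ and $z$. A proof along the present lines would require analogs of (P3) and (P4) for the line.

## References

[1] S. Lemerle et al., Phys. Rev. Lett. **80**, 849 (1998).

[2] P. J. Metaxas et al., Phys. Rev. Lett. **99**, 217208 (2007).

[3] D. S. Fisher, Phys. Rev. B **31**, 1396 (1985).

[4] A. A. Middleton, Phys. Rev. B **45**, 9465 (1992).

[5] S. Bustingorry, A. B. Kolton, and T. Giamarchi, Phys. Rev. B **85**, 214416 (2012).

[6] S. Bustingorry, A. B. Kolton, and T. Giamarchi, EPL **81**, 26005 (2008).

[7] J. Gorchon et al., Phys. Rev. Lett. **113**, 027205 (2014); R. Diaz Pardo et al., Phys. Rev. B **95**, 184434 (2017); L. J. Albornoz et al., arXiv:2101.06555.

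[8] E. E. Ferrero, S. Bustingorry, and A. B. Kolton, Phys. Rev. E **87**, 032122 (2013).

[9] V. H. Purrello, J. L. Iguain, A. B. Kolton, and E. A. Jagla, Phys. Rev. E **96**, 022112 (2017).

[10] A. B. Kolton and E. A. Jagla, arXiv:2008.00534.

[11] T. W. J. de Geus, A. Rosso, and M. Wyart, arXiv:2401.09830; G. Russo, E. E. Ferrero, A. B. Kolton, A. Rosso, and D. Vandembroucq, arXiv:2604.17600.

[12] H. Ji and M. O. Robbins, Phys. Rev. A **44**, 2538 (1991).

[13] B. Drossel and K. Dahmen, Eur. Phys. J. B **3**, 485 (1998); P. Grassberger, Phys. Rev. Lett. **120**, 200605 (2018).

[14] A. L. Ritzenberg and R. J. Cohen, Phys. Rev. B **30**, 4038 (1984).

[15] V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B **4**, 2612 (1971); S. Tyč and B. I. Halperin, ibid. **39**, 877 (1989); P. Le Doussal, ibid. **39**, 881 (1989).

[16] I. Đanković, M. Markering, J. Miller, and Y. Yuan, arXiv:2604.14122.

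[17] O. Garet, R. Marchand, E. B. Procaccia, and M. Théret, Electron. J. Probab. **22**, 78 (2017).

[18] M. Aizenman and A. Burchard, Duke Math. J. **99**, 419 (1999); M. Damron, J. Hanson, and P. Sosoe, Commun. Pure Appl. Math. **74**, 679 (2021).

[19] Z. Zhou, J. Yang, Y. Deng, and R. M. Ziff, Phys. Rev. E **86**, 061101 (2012).

[20] H. Kesten, Commun. Math. Phys. **109**, 109 (1987); S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[21] J. T. Chayes, L. Chayes, and R. Durrett, J. Stat. Phys. **45**, 933 (1986); C.-L. Yao, arXiv:2104.01211.

[22] C. Garban, G. Pete, and O. Schramm, arXiv:1309.0269.

[23] J. B. Martin, Stochastic Process. Appl. **98**, 43 (2002).

[24] J. T. Cox and H. Kesten, J. Appl. Probab. **18**, 809 (1981).

[25] D. Kiss, Electron. Commun. Probab. **19**, 32 (2014).
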